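\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\ED}{\mathcal{ED}}
\newcommand{\FIN}{\mathcal{F}in}
\newcommand{\Baire}{\omega^{\omega}}
\newcommand{\cat}{{}^{\frown}}

\title{On antichain numbers of algebras $\mathcal{P}(\omega)/\mathcal{J}$\\ for definable ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

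\begin{document}
\begin{abstract}
We study the least size $\aaa(\J)$ of an uncountable maximal antichain in $\Pow(\omega)/\J$. Cie\'slak proved that $\min\{\bbb,\cov^{+}_{h}(\J)\}\leq\aaa(\J)$ for the ideals he called \emph{good}. We show that every analytic and every coanalytic ideal is good. For Borel ideals we replace $\cov^{+}_{h}(\J)$ by a larger invariant. Whenever the new bound is uncountable, it is the exact value of $\aaa(\J)$ in the Laver, Mathias, Miller and Sacks models. We also show that $\ppp\leq\aaa(\J)$ for all $\mathbf{\Pi}^{0}_{4}$-ideals, while some $\mathbf{\Sigma}^{0}_{4}$-ideal has $\aaa(\J)=\omega_{1}$ in ZFC. Finally, $\cov^{*}(\ED_{fin})=\omega_{1}$ implies $\aaa(\J)=\omega_{1}$ for all tall fragmented ideals and for the Solecki ideal.
\end{abstract}
\maketitle

\section{Introduction}
The inequality $\bbb\leq\aaa$ survives in some definable quotients $\Pow(\omega)/\J$ and fails in others. Write $\aaa(\J)$ for the least size of an uncountable maximal antichain in such a quotient. Then $\bbb\leq\aaa(\J)$ holds for analytic $P$-ideals (Farkas and Soukup \cite{FS}) and for Fubini products over $\FIN$ (see Raghavan and Stepr\=ans \cite{RS}). In contrast, $\aaa(\J)<\bbb$ is consistent for the nowhere dense ideal (Stepr\=ans \cite{St}), for $\ED_{fin}$ (Brendle \cite{Br09}), and for the van der Waerden and linear growth ideals (Cie\'slak \cite{C}). The most general lower bound known to us is the main theorem of \cite{C}: if $\J$ is \emph{good}, then $\min\{\bbb,\cov^{+}_{h}(\J)\}\leq\aaa(\J)$. Goodness is verified there for $F_{\sigma}$-ideals, for analytic $P$-ideals and, one at a time, for several other examples.

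In this article we remove the hypothesis of that theorem, raise the bound, and show that the result is sharp. We first prove that all universally Baire ideals, and so all analytic and all coanalytic ideals, are good (Theorem \ref{good}). We then define an invariant $\cov^{\sigma}_{h}(\J)\geq\cov^{+}_{h}(\J)$ and prove that
\[
\min\{\bbb,\cov^{\sigma}_{h}(\J)\}\leq\aaa(\J)
\]
for every Borel ideal (Theorem \ref{lower}). This contains both the Borel case of Cie\'slak's theorem and the theorem of Farkas and Soukup. The old and new bounds are uncountable for the same ideals. For all these Borel ideals the new inequality is an equality in the Laver, Mathias, Miller and Sacks models (Theorem \ref{exact}). For the remaining Borel ideals there is no nontrivial general bound: we construct a $\mathbf{\Sigma}^{0}_{4}$-ideal with $\aaa(\J)=\omega_{1}$ in ZFC, and this complexity is the least possible (Theorems \ref{zfc} and \ref{pi4}). The same construction shows that $\cov^{*}(\ED_{fin})=\omega_{1}$ implies $\aaa(\J)=\omega_{1}$ for many $F_{\sigma}$-ideals (Theorem \ref{frag}). These results answer Question 3.15 of \cite{C} on goodness, and its Questions 4.13 and 4.14 on consistency.

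All ideals are proper, live on a countable set and contain the finite sets. Sets outside $\J$ are \emph{positive}, and they form the family $\J^{+}$. For $X\in\J^{+}$ we put $\J|_{X}=\J\cap\Pow(X)$. Two sets are \emph{orthogonal} if their intersection is in $\J$, and an \emph{antichain} is a family of pairwise orthogonal positive sets. A maximal antichain of $\J|_{X}$ becomes one of $\J$ after adding the complement of $X$, if that is positive. Hence $\aaa(\J)\leq\aaa(\J|_{X})$. With the convention $\min\emptyset=\infty$, let
\begin{itemize}
\item[--] $\cov^{*}(\J)=\min\{|\F|:\F\subseteq\J$ and $\forall X\in[\omega]^{\omega}\ \exists F\in\F\ |X\cap F|=\omega\}$,
\item[--] $\cov^{+}(\J)=\min\{|\F|:\F\subseteq\J$ and $\forall X\in\J^{+}\ \exists F\in\F\ |X\cap F|=\omega\}$,
\item[--] $\cov^{+}_{h}(\J)=\min\{\cov^{+}(\J|_{X}):X\in\J^{+}\}$.
\end{itemize}
We will use the following classical theorem several times.
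\begin{theorem}[Jalali-Naini, Talagrand; \cite{T}]\label{tal}
An ideal with the Baire property is meager, and its underlying set has a partition into finite sets $J_{n}$ such that every set containing infinitely many $J_{n}$ is positive.
\end{theorem}

\subsection{Examples}
The ideal $\ED$ on $\omega\times\omega$ is generated by the columns and the graphs of functions, and $\ED_{fin}$ is its restriction to $\Delta=\{(n,m):m\leq n\}$. The \emph{Solecki ideal} $\mathcal{S}$ lives on the clopen subsets of $2^{\omega}$ of measure $1/2$. A family belongs to $\mathcal{S}$ if some finite set meets all its members. The \emph{van der Waerden ideal} $\mathcal{W}$ consists of the sets whose arithmetic progressions have bounded length. By $\Z$ we denote the ideal of sets of asymptotic density zero.

Following \cite{HRZ}, an ideal $\J$ is \emph{fragmented} if there are a partition into finite sets $I_{n}$ and finite submeasures $\phi_{n}$ on $I_{n}$ such that $X\in\J$ if and only if $\sup_{n}\phi_{n}(X\cap I_{n})<\infty$. Examples are $\ED_{fin}$ and the \emph{linear growth ideal} $\I_{L}$, for which $|I_{n}|=2^{n}$ and $\phi_{n}(Y)=|Y|/(n+1)$.

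\section{Good ideals}
\begin{definition}[Cie\'slak; \cite{C}]
An ideal $\J$ on $\omega$ is \emph{good} if every uncountable $\F\subseteq\J^{+}$ contains distinct sets $B_{n}$, $n\in\omega$, with the following property. For every $f\in\Baire$ there are $C_{n}\in\J$ with $C_{n}\subseteq B_{n}\setminus f(n)$ and $\bigcup_{n}C_{n}\in\J^{+}$.
\end{definition}
A subset of $2^{\omega}$ is \emph{universally Baire} \cite{FMW} if its preimage under every continuous map from a regular topological space has the Baire property. Analytic and coanalytic sets are universally Baire, because in any space the Baire property is preserved by the Souslin operation \cite[29.14]{K}.

The next proof uses a Hechler-type topology and the rank analysis of Baumgartner and Dordal \cite{BD}. Its two cases resemble the dichotomy between Hechler and Laver trees in \cite{Mi}.
\begin{theorem}\label{good}
Every universally Baire ideal is good, and the sets $C_{n}$ can be taken finite. In particular, all analytic and all coanalytic ideals are good.
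\end{theorem}
\begin{proof}
Fix an uncountable $\F\subseteq\J^{+}$ and let $\Sigma=[\omega]^{<\omega}\setminus\{\emptyset\}$. Say that $S\subseteq\Sigma$ \emph{absorbs} $B$ if, for some $m$, it contains all nonempty finite subsets of $B\setminus m$. The sets that absorb all but finitely many members of $\F$ form a filter $\G$ on $\Sigma$. A set $S$ is $\G$-positive, that is $\Sigma\setminus S\notin\G$, exactly when
\begin{equation}\label{pos}
\text{for infinitely many }B\in\F:\quad\forall m\ \exists c\in S\ \ c\subseteq B\setminus m.
\end{equation}

A \emph{block sequence} is a sequence $(c_{k})$ in $\Sigma$ with $\max c_{k}<\min c_{k+1}$. A \emph{$\G$-tree} is a tree $T$ of finite block sequences with a stem, such that $\mathrm{succ}_{T}(s)=\{c:s\cat c\in T\}\in\G$ for every $s\in T$ extending the stem. The tree of all finite block sequences is a $\G$-tree. For $s\in T$ let $T_{s}$ consist of the nodes of $T$ comparable with $s$.

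The sets $[T]$ of branches of $\G$-trees form a clopen base for a topology on the infinite block sequences. It refines the product topology, so the map $\Phi(x)=\bigcup_{k}x(k)$ is continuous. Thus $\Phi^{-1}[\J]$ has the Baire property, and one of the following two cases holds.

\smallskip
CASE 1: there are dense open sets $U_{n}$ with $\bigcap_{n}U_{n}\subseteq\Phi^{-1}[\J]$.

We show that this is impossible. Take a countable family $\mathcal{T}$ of $\G$-trees which contains the full tree, is closed under $T\mapsto T_{s}$, and contains, for each $T\in\mathcal{T}$ and each $n$, some $T'\subseteq T$ with $[T']\subseteq U_{n}$. As $\F$ is uncountable, some $B\in\F$ is absorbed by $\mathrm{succ}_{T}(\mathrm{stem}(T))$ for every $T\in\mathcal{T}$. Let $m(T)$ witness this.

Let $T_{0}=T_{1}$ be the full tree and $m_{0}=m(T_{0})$. Suppose that $T_{k},T_{k+1}\in\mathcal{T}$ and $m_{k}\geq m(T_{k})$ are given. Choose $m_{k+1}\geq m(T_{k+1})$ so large that $c_{k}=B\cap[m_{k},m_{k+1})$ is nonempty. Then $s=\mathrm{stem}(T_{k})\cat c_{k}$ belongs to $T_{k}$. Choose $T_{k+2}\in\mathcal{T}$ with $T_{k+2}\subseteq(T_{k})_{s}$ and $[T_{k+2}]\subseteq U_{\lfloor k/2\rfloor}$.

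The stems of the trees with even index converge to some $x\in\bigcap_{n}U_{n}$, and those with odd index to some $y\in\bigcap_{n}U_{n}$. So $B\setminus m_{0}\subseteq\Phi(x)\cup\Phi(y)\in\J$, a contradiction.

\smallskip
CASE 2: there are a $\G$-tree $T^{*}$ and dense open sets $U_{n}$ such that $\Phi(x)\in\J^{+}$ for all $x\in[T^{*}]\cap\bigcap_{n}U_{n}$.

For each $n$ define a rank on finite block sequences. Put $r_{n}(s)=0$ if $s$ is the stem of a $\G$-tree $T$ with $[T]\subseteq U_{n}$. Otherwise let $r_{n}(s)$ be the least ordinal $\xi$ such that $\{c:r_{n}(s\cat c)<\xi\}$ is $\G$-positive. Every $s$ has a rank. Indeed, an unranked $s$ would be the stem of a $\G$-tree with no ranked node extending $s$, contrary to the density of $U_{n}$.

A \emph{state} is a pair $(T,n)$, where $T$ is a $\G$-tree with stem $t$, say. We define the moves allowed at this state.
\begin{itemize}
\item[--] If $r_{n}(t)=0$, fix a $\G$-tree $T'\subseteq T$ with stem $t$ and $[T']\subseteq U_{n}$. Each $c\in\mathrm{succ}_{T'}(t)$ is allowed and leads to $(T'_{t\cat c},n+1)$.
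\item[--] If $r_{n}(t)>0$, each $c\in\mathrm{succ}_{T}(t)$ with $r_{n}(t\cat c)<r_{n}(t)$ is allowed and leads to $(T_{t\cat c},n)$.
\end{itemize}
At each state the allowed moves form a $\G$-positive set. Along an infinite run $c_{0},c_{1},\dots$ from $(T^{*},0)$ the second coordinate tends to infinity, since ranks cannot decrease forever. Hence the stem of $T^{*}$ followed by the run is a point of $[T^{*}]\cap\bigcap_{n}U_{n}$, and $\bigcup_{k}c_{k}\in\J^{+}$.

Only countably many states are reachable from $(T^{*},0)$. For each of them select countably infinitely many $B\in\F$ that satisfy \eqref{pos} for its set of allowed moves. List all selected sets without repetitions as $\{B_{n}:n\in\omega\}$. Given $f\in\Baire$, we can build a run with $c_{k}\subseteq B_{n_{k}}\setminus f(n_{k})$, where the $n_{k}$ are distinct. Put $C_{n_{k}}=c_{k}$, and $C_{n}=\emptyset$ for all other $n$.
\end{proof}

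In particular, the splitting ideal, which is analytic, is good. Theorem 3.13 of \cite{C} now gives the following corollary. We repeat its short proof.
\begin{corollary}\label{old}
If $\J$ is universally Baire, then $\min\{\bbb,\cov^{+}_{h}(\J)\}\leq\aaa(\J)$.
\end{corollary}
\begin{proof}
Let $\{A_{\alpha}:\alpha<\kappa\}$ be an antichain with $\omega<\kappa<\min\{\bbb,\cov^{+}_{h}(\J)\}$. Choose positive sets $B_{\alpha}\subseteq A_{\alpha}$ such that $B_{\alpha}\cap A_{\beta}$ is finite for $\beta\neq\alpha$. Let $\{B_{\alpha_{n}}:n\in\omega\}$ be given by Theorem \ref{good}. As $\kappa<\bbb$, there is $f$ such that for each $\beta$ we have $B_{\alpha_{n}}\cap A_{\beta}\subseteq f(n)$ for almost all $n$. The corresponding positive set $\bigcup_{n}C_{n}$ meets each $A_{\beta}$ in a finite set.
\end{proof}

If there is a proper class of Woodin cardinals, then every set of reals in $L(\mathbb{R})$ is universally Baire (see \cite{L}), so all ideals in $L(\mathbb{R})$ are good. In ZFC alone, Corollary \ref{old} does not extend to all projective ideals.
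\begin{proposition}
If $\omega_{1}^{L}=\omega_{1}<\bbb$, then there is a $\Pi^{1}_{2}$-ideal $\J$ with $\aaa(\J)=\omega_{1}$ and $\cov^{+}_{h}(\J)=\infty$. This ideal is not good.
\end{proposition}
\begin{proof}
For $x\in2^{\omega}$ let $b_{x}=\{x|_{n}:n\in\omega\}$. Let $\J$ consist of the sets $X\subseteq2^{<\omega}$ such that $X\cap b_{x}$ is finite for all $x\in2^{\omega}\cap L$. This is a $\Pi^{1}_{2}$ condition, and $\{b_{x}:x\in2^{\omega}\cap L\}$ is a maximal antichain. Every positive set contains an infinite subset of one of these branches. Such a subset is positive and almost disjoint from all members of $\J$, so $\cov^{+}_{h}(\J)=\infty$. By \cite[Theorem 3.13]{C}, $\J$ is not good.
\end{proof}

\section{Antichain numbers of $\Pow(\omega)/\J$ for Borel ideals}
For analytic $P$-ideals, Corollary \ref{old} is weaker than the following result.
\begin{theorem}[Farkas, Soukup; \cite{FS}]\label{FS}
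If $\J$ is an analytic $P$-ideal, then $\bbb\leq\aaa(\J)$.
\end{theorem}
The reason is that the proof of the corollary makes the sets $B_{\alpha}\cap A_{\beta}$ finite. We will see that it is enough for them to behave like members of a $P$-ideal. A \emph{pseudo-union} of a family is a set that almost contains each of its members.
\begin{definition}
A family $\F\subseteq\J$ is \emph{$\sigma$-bounded} if each of its countable subfamilies has a pseudo-union in $\J$. Define:
\begin{itemize}
\item[--] $\cov^{\sigma}(\J)$ is the least size of a family $\F\subseteq\J$ such that $\{F\cap X:F\in\F\}$ is not $\sigma$-bounded for any $X\in\J^{+}$,
\item[--] $\cov^{\sigma}_{h}(\J)=\min\{\cov^{\sigma}(\J|_{X}):X\in\J^{+}\}$.
\end{itemize}
\end{definition}
\begin{proposition}\label{basic}
For every ideal $\J$ the following hold:
\begin{enumerate}
\item $\cov^{+}_{h}(\J)\leq\cov^{\sigma}_{h}(\J)$,
\item $\cov^{+}_{h}(\J)=\omega$ if and only if $\cov^{\sigma}_{h}(\J)=\omega$,
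\item if every positive set has a positive subset on which $\J$ is a $P$-ideal, then $\cov^{\sigma}_{h}(\J)=\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
A family of finite sets is $\sigma$-bounded, which gives (1). If $X\in\J^{+}$ and $Y\in\J$ is a pseudo-union of $\{F_{n}\cap X:n\in\omega\}$, then $X\setminus Y$ is positive and almost disjoint from each $F_{n}$. This gives (2). Item (3) is immediate.
\end{proof}

For the rest of the section let $\J$ be Borel. Fix continuous surjections $\pi_{0}:\Baire\to\J$ and $\pi_{1}:\Baire\to\J^{+}$. For $t\in\omega^{<\omega}$ put
\[
\J_{t}=\{X:\exists w\supseteq t\ \ X\subseteq\pi_{0}(w)\},\qquad\mathcal{K}_{t}=\{\pi_{1}(w):w\supseteq t\}.
\]
Then $\J_{t}=\bigcup_{i}\J_{t\cat i}$ and $\mathcal{K}_{t}=\bigcup_{i}\mathcal{K}_{t\cat i}$. We will need two lemmas. The first is in the spirit of Solecki's analysis of analytic $P$-ideals \cite{So}.

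For a $\sigma$-bounded family $\F$, let $N(\F)$ be the set of pairs $(u,t)\in[\omega]^{<\omega}\times\omega^{<\omega}$ such that every countable subfamily of $\F$ has a pseudo-union $Y$ with $u\cup Y\in\J_{t}$. Note that $(\emptyset,\emptyset)\in N(\F)$, and that $(u,t)\in N(\F)$ implies $u\in\J_{t}$.
\begin{lemma}\label{null}
For every $(u,t)\in N(\F)$ there is $i\in\omega$ with the following property. For every $F\in\F$ there is $m$ such that $(u\cup v,t\cat i)\in N(\F)$ for all finite $v\subseteq F\setminus m$.
\end{lemma}
\begin{proof}
For each of the countably many pairs outside $N(\F)$ choose a countable subfamily witnessing this, and let $\F^{*}$ be the union of these subfamilies. Then a pair $(u',t')$ is in $N(\F)$ if and only if $\F^{*}$ has a pseudo-union $Y$ with $u'\cup Y\in\J_{t'}$. Hence $(u,t\cat i)\in N(\F)$ for some $i$. Given $F$, take a pseudo-union $Y$ of $\F^{*}\cup\{F\}$ with $u\cup Y\in\J_{t\cat i}$, and take $m$ with $F\setminus m\subseteq Y$. For finite $v\subseteq F\setminus m$, the same $Y$ shows that $(u\cup v,t\cat i)\in N(\F)$.
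\end{proof}

For $B\in\J^{+}$, let $R(B)$ be the set of triples $(u,m,t)$ with $u\subseteq m\in\omega$ and $t\in\omega^{<\omega}$ such that $\{Y\subseteq B\setminus m:u\cup Y\in\mathcal{K}_{t}\}$ is comeager in $\Pow(B\setminus m)$. We do not require that $u\subseteq B$. By Theorem \ref{tal}, $(\emptyset,0,\emptyset)\in R(B)$.
\begin{lemma}\label{positive}
If $(u,m,t)\in R(B)$ and $l\geq m$, then there are $m'>l$, $v\subseteq B\cap[l,m')$ and $i\in\omega$ such that $(u\cup v,m',t\cat i)\in R(B)$.
\end{lemma}
\begin{proof}
The set $\Pow(B\setminus l)$ is clopen in $\Pow(B\setminus m)$. So the analytic sets $\{Y\subseteq B\setminus l:u\cup Y\in\mathcal{K}_{t\cat i}\}$, $i\in\omega$, have comeager union in it. One of them is comeager in a basic open set $\{Y\subseteq B\setminus l:Y\cap m'=v\}$ with $m'>l$.
\end{proof}

We can now prove the improved lower bound.
\begin{theorem}\label{lower}
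If $\J$ is a Borel ideal, then $\min\{\bbb,\cov^{\sigma}_{h}(\J)\}\leq\aaa(\J)$.
\end{theorem}
\begin{proof}
Let $\{A_{\alpha}:\alpha<\kappa\}$ be an antichain with $\omega<\kappa<\min\{\bbb,\cov^{\sigma}_{h}(\J)\}$. Choose positive sets $B_{\alpha}\subseteq A_{\alpha}$ such that $\F_{\alpha}=\{A_{\beta}\cap B_{\alpha}:\beta\neq\alpha\}$ is $\sigma$-bounded. Write $N_{\alpha}=N(\F_{\alpha})$ and $\Lambda_{\alpha}=N_{\alpha}\cup R(B_{\alpha})$. For $p\in N_{\alpha}$ let $i_{\alpha}(p)$ be the number given by Lemma \ref{null}.

All the $\Lambda_{\alpha}$ are subsets of one countable set. It follows that there is a countably infinite $Q\subseteq\kappa$ such that
\begin{equation}\label{Q}
\text{for all }q\in Q\text{ and finite }E\subseteq\Lambda_{q},\text{ infinitely many }q'\in Q\text{ satisfy }E\subseteq\Lambda_{q'}.
\end{equation}
This is the lemma from \cite{HS} that is also used in \cite{C}. To prove it, discard the countably many $\alpha$ for which some finite subset of $\Lambda_{\alpha}$ lies in only countably many $\Lambda_{\gamma}$. Then, for each finite $E$ contained in a remaining $\Lambda_{\alpha}$, put into $Q$ countably infinitely many remaining $\gamma$ with $E\subseteq\Lambda_{\gamma}$.

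For $\beta<\kappa$, $q\in Q\setminus\{\beta\}$ and $p=(u,t)\in N_{q}$, use Lemma \ref{null} to choose $f_{\beta}(q,p)\in\omega$ such that
\begin{equation}\label{f}
(u\cup v,\,t\cat i_{q}(p))\in N_{q}\quad\text{for all finite }v\subseteq(A_{\beta}\cap B_{q})\setminus f_{\beta}(q,p).
\end{equation}
Let $f_{\beta}$ be $0$ elsewhere on the countable set $Q\times([\omega]^{<\omega}\times\omega^{<\omega})$. As $\kappa<\bbb$, there is a function $f$ that is above each $f_{\beta}$ at all but finitely many arguments.

We construct distinct $q_{k}\in Q$, triples $(u_{k},m_{k},t_{k})\in R(B_{q_{k}})$, finite sets $P_{k}\subseteq N_{q_{k}}$ and finite sets $C_{k}\subseteq B_{q_{k}}$. Start with any $q_{0}\in Q$, the triple $(\emptyset,0,\emptyset)$ and $P_{0}=\{(\emptyset,\emptyset)\}$. Step $k$ goes as follows.
\begin{itemize}
\item[--] Choose $l\geq m_{k}$ with $l\geq f(q_{k},p)$ for all $p\in P_{k}$.
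\item[--] By Lemma \ref{positive}, find $m_{k+1}>l$, $C_{k}\subseteq B_{q_{k}}\cap[l,m_{k+1})$ and a one-step extension $t_{k+1}$ of $t_{k}$ such that $(u_{k+1},m_{k+1},t_{k+1})\in R(B_{q_{k}})$, where $u_{k+1}=u_{k}\cup C_{k}$.
\item[--] Let $P_{k+1}$ consist of $(\emptyset,\emptyset)$ and of those pairs $(u\cup v,t\cat i_{q_{k}}(u,t))$, with $(u,t)\in P_{k}$ and $v\subseteq C_{k}$, that belong to $N_{q_{k}}$.
\item[--] By \eqref{Q}, choose a new $q_{k+1}\in Q$ with $P_{k+1}\cup\{(u_{k+1},m_{k+1},t_{k+1})\}\subseteq\Lambda_{q_{k+1}}$.
\end{itemize}
Put $C=\bigcup_{k}C_{k}$. For each $k$ there is $w_{k}\supseteq t_{k}$ with $\pi_{1}(w_{k})\cap m_{k}=u_{k}=C\cap m_{k}$. By continuity $C=\pi_{1}(\bigcup_{k}t_{k})$, so $C$ is positive.

It remains to check that $C$ is orthogonal to each $A_{\beta}$. The $q_{k}$ are distinct, so there is $k_{0}$ such that for $k\geq k_{0}$ we have $q_{k}\neq\beta$ and $f_{\beta}(q_{k},p)\leq f(q_{k},p)$ for all $p$. Define $p_{k}=(u'_{k},t'_{k})$ for $k\geq k_{0}$ by
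\[
p_{k_{0}}=(\emptyset,\emptyset),\qquad p_{k+1}=\big(u'_{k}\cup(A_{\beta}\cap C_{k}),\ t'_{k}\cat i_{q_{k}}(p_{k})\big).
\]
By induction, \eqref{f} and the choice of $l$ give $p_{k}\in P_{k}$ for all $k\geq k_{0}$. Hence $u'_{k}\subseteq\pi_{0}(w'_{k})$ for some $w'_{k}\supseteq t'_{k}$. By continuity,
\[
A_{\beta}\cap\bigcup_{k\geq k_{0}}C_{k}=\bigcup_{k}u'_{k}\subseteq\pi_{0}\Big(\bigcup_{k}t'_{k}\Big)\in\J.
\]
So $A_{\beta}\cap C\in\J$, and the antichain is not maximal.
\end{proof}

Analytic $P$-ideals are Borel \cite{So}, so the next corollary contains Theorem \ref{FS}.
\begin{corollary}
Let $\J$ be Borel. If every positive set has a positive subset on which $\J$ is a $P$-ideal, then $\bbb\leq\aaa(\J)$.
\end{corollary}
The improvement over Corollary \ref{old} can be strict. For the summable ideal we have $\cov^{\sigma}_{h}=\infty$, while $\cov^{+}_{h}\leq\cov^{*}(\ED_{fin})$, and the latter is $\omega_{1}<\bbb$ in Laver's model (see Section \ref{small}). On the other hand, neither bound says anything when $\cov^{+}_{h}(\J)=\omega$. In particular, we do not recover the results of \cite{C} on the convergent and the boring ideal.

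\section{Antichain numbers of $\Pow(\omega)/\J$ and parametrized diamonds}
In this section we show that Theorem \ref{lower} is optimal whenever it is not vacuous. Equality cannot be a theorem of ZFC, since $\bbb<\aaa$ is consistent \cite{Sh}. We prove it in the standard models, using the principles of Moore, Hru\v{s}\'ak and D\v{z}amonja \cite{MHD}.

A \emph{Borel invariant} is a triple $(A,B,E)$ of Borel sets with $E\subseteq A\times B$, such that every $a\in A$ is related to some $b\in B$ and no $b$ is related to every $a$. Its \emph{value} is the least size of a set $D\subseteq B$ such that every $a\in A$ is related to some $b\in D$. The principle $\diamondsuit(A,B,E)$ says the following. For every $\Psi:2^{<\omega_{1}}\to A$ that is Borel on each level, there is $g:\omega_{1}\to B$ such that $\{\delta:\Psi(z|_{\delta})\mathrel{E}g(\delta)\}$ is stationary for all $z\in2^{\omega_{1}}$.

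Call a model \emph{canonical} if in it $\mathfrak{c}\leq\omega_{2}$ and $\diamondsuit(A,B,E)$ holds for every Borel invariant of value at most $\omega_{1}$. The Laver, Mathias, Miller and Sacks models are canonical. This is \cite[Theorem 6.6]{MHD}, applied over an intermediate model that contains a code for the invariant.

For $H\subseteq\omega$ write $H^{0}=H$ and $H^{1}=\omega\setminus H$. For a Borel ideal $\J$ let $\mathbf{E}_{\J}$ be the triple with $A=\J^{+}\times\J^{\omega}\times\Pow(\omega)$, $B=\J^{\omega}\times2$ and
\[
(X,(N_{k})_{k},H)\mathrel{E}((F_{k})_{k},i)\iff X\cap H^{i}\cap\bigcup_{k}(F_{k}\setminus N_{k})\in\J^{+}.
\]
\begin{lemma}\label{value}
If $\cov^{+}_{h}(\J)>\omega$ and $\min\{\bbb,\cov^{\sigma}(\J)\}=\omega_{1}$, then $\mathbf{E}_{\J}$ is a Borel invariant of value at most $\omega_{1}$.
\end{lemma}
\begin{proof}
Taking $N_{k}=F_{k}$ shows that no element of $B$ is related to all of $A$. Let $(X,(N_{k})_{k},H)\in A$, and choose $i$ with $X\cap H^{i}\in\J^{+}$. As $\cov^{+}_{h}(\J)>\omega$, there are a positive $X'\subseteq X\cap H^{i}$ and $f\in\Baire$ with $X'\cap N_{k}\subseteq f(k)$ for all $k$. It suffices to find $(F_{k})_{k}$, in a family of size $\omega_{1}$ fixed in advance, such that
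\[
Y=X'\cap\bigcup_{k}(F_{k}\setminus f(k))\in\J^{+}.
\]

Suppose first that $\{G_{\gamma}:\gamma<\omega_{1}\}$ witnesses $\cov^{\sigma}(\J)=\omega_{1}$. For each infinite $\delta<\omega_{1}$ fix an enumeration $(F_{k})_{k}$ of $\{G_{\gamma}:\gamma<\delta\}$. For some $\delta$ the family $\{G_{\gamma}\cap X':\gamma<\delta\}$ has no pseudo-union in $\J$. The corresponding $Y$ is a pseudo-union of this family, so it is positive.

Suppose now that $\bbb=\omega_{1}$. We use the sequences $F_{k}=[0,g(k))$, where $g$ ranges over an unbounded family of size $\omega_{1}$. Let $(J_{n})_{n}$ be the partition of $X'$ given by Theorem \ref{tal} for $\J|_{X'}$. Choose $h(k)$ so that $[f(k),h(k))$ contains some $J_{n}$ with $n\geq k$. If $g(k)\geq h(k)$ for infinitely many $k$, then $Y$ contains infinitely many $J_{n}$.
\end{proof}

From now on fix bijections $e_{\delta}:\omega\to\delta$ for $\omega\leq\delta<\omega_{1}$. For a sequence $\langle A_{\beta}:\beta<\delta\rangle$ write
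\[
Z^{\delta}_{k}=\bigcup_{j\leq k}A_{e_{\delta}(j)}.
\]
We will use the following observation twice: if $F_{k}\in\J$ and $F_{k}\cap Z^{\delta}_{k}=\emptyset$ for all $k$, then $\bigcup_{k}F_{k}$ is orthogonal to every $A_{\beta}$, $\beta<\delta$. Indeed, its intersection with $A_{e_{\delta}(j)}$ lies in $\bigcup_{k<j}F_{k}$.

The next lemma follows the pattern of the proof that $\diamondsuit(\bbb)$ implies $\aaa=\omega_{1}$ \cite[Theorem 7.2]{MHD}. The coordinate $H$ keeps the antichain from becoming maximal at a countable stage.
\begin{lemma}\label{diamond}
$\diamondsuit(\mathbf{E}_{\J})$ implies $\aaa(\J)=\omega_{1}$.
\end{lemma}
\begin{proof}
Let $(J_{n})_{n}$ be given by Theorem \ref{tal} for $\J$. Call a sequence $\langle A_{\beta}:\beta<\delta\rangle$ \emph{sparse} if each finite union of its terms is disjoint from infinitely many $J_{n}$. For a sparse sequence of infinite length, choose recursively the least $n_{0}<n_{1}<\cdots$ with $J_{n_{k}}\cap Z^{\delta}_{k}=\emptyset$, and put $H_{\delta}=\bigcup_{k}J_{n_{2k}}$. The set $H_{\delta}$ is positive and almost disjoint from every $A_{\beta}$, $\beta<\delta$.

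Code a set $X$ and a sequence of sets $A_{\beta}$ by consecutive blocks of $\omega$ bits. For the club of $\delta>0$ with $\omega\cdot\delta=\delta$, an element of $2^{\delta}$ then codes a pair $(X,\langle A_{\beta}:\beta<\delta\rangle)$. If the sequence is sparse and $X$ is positive and orthogonal to all its terms, let $\Psi$ take the value $(X,(X\cap Z^{\delta}_{k})_{k},H_{\delta})$. Elsewhere let $\Psi$ be constant. This map is Borel on each level. Let $g$ be given by $\diamondsuit(\mathbf{E}_{\J})$.

Let $A_{n}$, $n\in\omega$, be pairwise disjoint sets, each a union of infinitely many $J_{m}$. For $\delta\geq\omega$ with $g(\delta)=((F_{k})_{k},i)$ put
\[
A_{\delta}=H_{\delta}^{i}\cap\bigcup_{k}(F_{k}\setminus Z^{\delta}_{k}).
\]
This set is orthogonal to all the earlier ones. The sequence stays sparse, because $Z^{\delta}_{k}\cup A_{\delta}$ misses $J_{n_{j}}$ for all $j\geq k$ of one parity.

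Suppose that a positive $X$ is orthogonal to all $A_{\beta}$, $\beta<\omega_{1}$. Let $z$ code $X$ and the whole sequence. For some $\delta$ in the club we have $\Psi(z|_{\delta})\mathrel{E}g(\delta)$, which says that $X\cap A_{\delta}\in\J^{+}$. This is a contradiction, so the positive sets $A_{\beta}$ form a maximal antichain. The sets $H_{\delta}$ show that it is uncountable.
\end{proof}

\begin{theorem}\label{exact}
In every canonical model, every Borel ideal $\J$ with $\cov^{+}_{h}(\J)>\omega$ satisfies
\[
\aaa(\J)=\min\{\bbb,\cov^{\sigma}_{h}(\J)\}.
\]
\end{theorem}
\begin{proof}
By Proposition \ref{basic}, the minimum is $\omega_{1}$ or $\omega_{2}$. If it is $\omega_{2}$, use Theorem \ref{lower} and $\aaa(\J)\leq\mathfrak{c}$. If it is $\omega_{1}$, choose $X\in\J^{+}$ with $\min\{\bbb,\cov^{\sigma}(\J|_{X})\}=\omega_{1}$. Lemmas \ref{value} and \ref{diamond} give $\aaa(\J)\leq\aaa(\J|_{X})=\omega_{1}$.
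\end{proof}
By Theorem \ref{pi4} below, this applies to all $\mathbf{\Pi}^{0}_{4}$-ideals, and so to all $F_{\sigma}$- and $F_{\sigma\delta}$-ideals. For example, in canonical models $\aaa(\J)=\bbb$ for every analytic $P$-ideal.

\section{Antichains of size $\omega_{1}$ without diamonds}\label{small}
Pelayo G\'omez \cite{PG} recently removed the guessing principle from the construction of a m.a.d.\ family of size $\omega_{1}$ under $\mathfrak{d}=\omega_{1}$. For ideals built from finite blocks, a different and shorter argument removes the diamond from Lemma \ref{diamond}.

Let $\langle I_{s}:s\in S\rangle$ be a partition of a countable set into finite sets. Let $\phi_{s}$ be a submeasure on $I_{s}$ which is at most $1$ on singletons, and write $\phi_{s}(X)$ for $\phi_{s}(X\cap I_{s})$. Let $\I$ be a Borel ideal on $S$, and assume that the Borel ideal
\begin{equation}\label{form}
\J=\{X:\exists N\in\omega\ \ \{s:\phi_{s}(X)>N\}\in\I\}
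\end{equation}
is proper. Say that $Y$ \emph{guesses} $X$ if, for every $N$,
\[
\{s:Y\cap I_{s}=X\cap I_{s}\text{ and }\phi_{s}(X)>N\}\notin\I.
\]
\begin{lemma}\label{guess}
If there are $\omega_{1}$ sets such that every $X\in\J^{+}$ is guessed by one of them, then $\aaa(\J)=\omega_{1}$.
\end{lemma}
\begin{proof}
For a set $Y$ and $k\in\omega$ define $\Gamma_{k}(Y)\subseteq Y$ block by block. If $\phi_{s}(Y)>k$, take a minimal subset of $Y\cap I_{s}$ of submeasure greater than $k$. Otherwise take nothing. By minimality $\phi_{s}(\Gamma_{k}(Y))\leq k+1$ for all $s$, so $\Gamma_{k}(Y)\in\J$.

List the guessing sets as $Y_{\delta}$, $\omega\leq\delta<\omega_{1}$. Start with an infinite antichain $\{A_{n}:n\in\omega\}$, which exists by Theorem \ref{tal}, and put
\[
A_{\delta}=\bigcup_{k}\Gamma_{k}(Y_{\delta}\setminus Z^{\delta}_{k}).
\]
As observed before Lemma \ref{diamond}, $A_{\delta}$ is orthogonal to all the earlier sets.

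Let $X$ be positive and let $Y_{\delta}$ guess $X$. We claim that if $X$ is orthogonal to all $A_{\beta}$, $\beta<\delta$, then $X\cap A_{\delta}\in\J^{+}$. Fix $k$, and choose $N$ with $\{s:\phi_{s}(X\cap Z^{\delta}_{k})>N\}\in\I$. For $\I$-positively many $s$ we have
\[
Y_{\delta}\cap I_{s}=X\cap I_{s},\qquad\phi_{s}(X)>N+k,\qquad\phi_{s}(X\cap Z^{\delta}_{k})\leq N.
\]
For such $s$ we get $\phi_{s}(Y_{\delta}\setminus Z^{\delta}_{k})>k$. So $\Gamma_{k}(Y_{\delta}\setminus Z^{\delta}_{k})\cap I_{s}$ is a subset of $X\cap A_{\delta}$ of submeasure greater than $k$. As $k$ was arbitrary, the claim follows.

Thus the positive sets $A_{\beta}$ form an infinite maximal antichain. It is uncountable, because no countably infinite antichain $\{B_{k}:k\in\omega\}$ is maximal: the set $\bigcup_{k}\Gamma_{k}(B_{k}\setminus\bigcup_{j<k}B_{j})$ is positive and orthogonal to every $B_{j}$.
\end{proof}

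\subsection{Fragmented ideals}
\begin{theorem}\label{frag}
Assume $\cov^{*}(\ED_{fin})=\omega_{1}$. If $\J|_{X_{0}}$ is tall and fragmented for some $X_{0}\in\J^{+}$, then $\aaa(\J)=\omega_{1}$.
\end{theorem}
\begin{proof}
We may assume that $\J$ itself is tall and fragmented, with blocks $I_{n}$ and submeasures $\phi_{n}$. By tallness the submeasures of singletons are bounded. After rescaling, $\J$ has the form \eqref{form} with $\I=\FIN$.

Identify the sets $\Pow(I_{n})$ with subsets of distinct columns of $\Delta$. Every member of $\ED_{fin}$ is a finite union of partial functions. So there are $\omega_{1}$ functions $g\in\prod_{n}\Pow(I_{n})$ such that every infinite partial function in this product agrees infinitely often with one of them. Given $X\in\J^{+}$, choose an infinite $M\subseteq\omega$ along which $\phi_{n}(X)\to\infty$. Take $g$ with $g(n)=X\cap I_{n}$ for infinitely many $n\in M$. Then $\bigcup_{n}g(n)$ guesses $X$, and Lemma \ref{guess} applies.
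\end{proof}

\begin{proposition}\label{examples}
Each of $\ED$, $\ED_{fin}$, $\I_{L}$, $\mathcal{S}$ and $\mathcal{W}$ has a tall fragmented restriction.
\end{proposition}
\begin{proof}
This is clear for the first three. For $\mathcal{S}$, take disjoint sets $K_{n}\subseteq\omega$ of size $n+1$. Let $I_{n}$ consist of the clopen sets of measure $1/2$ that depend only on the coordinates in $K_{n}$. Let $\phi_{n}(Y)$ be the least number of points needed to meet all members of $Y$. Then $\phi_{n}(I_{n})>2^{n}$. Points can be chosen independently on the different $K_{n}$, so $X\subseteq\bigcup_{n}I_{n}$ is in $\mathcal{S}$ exactly when $\sup_{n}\phi_{n}(X)<\infty$.

For $\mathcal{W}$, take intervals $I_{n}$ of length $n+1$ with $\min I_{n+1}>2\max I_{n}$. In an arithmetic progression inside $\bigcup_{n}I_{n}$, all terms but the first lie in one interval. Let $\phi_{n}(Y)$ be the least sum $k_{1}+\dots+k_{r}$ of positive integers such that $Y$ is covered by sets $Y_{1},\dots,Y_{r}$, where $Y_{i}$ contains no progression of length $k_{i}+1$. By van der Waerden's theorem, $X\subseteq\bigcup_{n}I_{n}$ is in $\mathcal{W}$ exactly when $\sup_{n}\phi_{n}(X)<\infty$.

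In both cases singletons have submeasure $1$, so the restriction is tall.
\end{proof}

The hypothesis of Theorem \ref{frag} holds in the Laver and Hechler models. Indeed, any countably many infinite subsets of $\Delta$ are split by a single partial function. So the ground model's $\ED_{fin}$ is an $\omega$-splitting family, and countable support iterations of Laver forcing preserve such families (Dow \cite{D}). Also, under CH there are $S_{\xi}\in\ED_{fin}$, $\xi<\omega_{1}$, such that every infinite subset of $\Delta$ has infinite intersection with all but countably many $S_{\xi}$. Finite support iterations of Hechler forcing preserve this property (Baumgartner and Dordal \cite{BD}).

\begin{corollary}\label{models}
\begin{enumerate}
\item In the Laver and Hechler models, $\aaa(\J)=\omega_{1}<\bbb$ for all ideals in Proposition \ref{examples} and for all fragmented ideals with a tall restriction.
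\item Every other fragmented ideal satisfies $\bbb\leq\aaa(\J)$ in ZFC.
\item If $\bbb>\omega_{1}$, then $\aaa(\ED_{fin})=\omega_{1}$ if and only if $\cov^{*}(\ED_{fin})=\omega_{1}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Item (1) follows from Theorem \ref{frag}, since restrictions of fragmented ideals are fragmented. If no restriction of $\J$ is tall, then $\cov^{+}_{h}(\J)=\infty$, and Corollary \ref{old} gives (2). For (3), combine Theorem \ref{frag}, Corollary \ref{old} and the equality $\cov^{+}_{h}(\ED_{fin})=\cov^{*}(\ED_{fin})$ from \cite{FZ} and \cite[Proposition 3.11]{C}.
\end{proof}
This contains the Hechler model theorems of \cite{Br09} and \cite{C}. It also shows that two inequalities mentioned in passing in \cite{C}, namely $\bbb\leq\aaa(\ED)$ and $\min\{\bbb,\mathrm{non}(\mathcal{N})\}\leq\aaa(\mathcal{S})$, fail in Hechler's model. The number $\mathrm{non}(\mathcal{N})$ equals $\cov^{+}(\mathcal{S})$, but it may be larger than $\cov^{+}_{h}(\mathcal{S})$.

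\subsection{An example in ZFC}
Some other invariants of Borel quotients are provably $\omega_{1}$. Examples are the tower number for $\FIN\times\FIN$ (Szyma\'nski and Zhou \cite{SZ}) and the Rothberger number for $\ED_{fin}$ (Brendle and Mej\'ia \cite{BM}). We show that this can happen to $\aaa(\J)$. The idea of building the guesses into the ideal was suggested by Brendle's theorem that one eventually different real adds a m.a.d.\ family of size $\omega_{1}$ \cite{Br95}.

\begin{theorem}\label{zfc}
There is a tall $\mathbf{\Sigma}^{0}_{4}$-ideal $\J$ such that $\aaa(\J)=\omega_{1}$ holds in ZFC.
\end{theorem}
\begin{proof}
For $X\subseteq\{(n,l,i)\in\omega^{3}:i<n\}$ write $X_{n,l}=\{i:(n,l,i)\in X\}$, and put
\[
X\in\J\iff\exists N\ \forall n\ \ \{l:|X_{n,l}|>N\}\in\Z.
\]
As $\Z$ is $\mathbf{\Pi}^{0}_{3}$, the ideal $\J$ is $\mathbf{\Sigma}^{0}_{4}$. It has the form \eqref{form}: the blocks are indexed by the pairs $(n,l)$ with $n\geq1$, they carry the counting measure, and $\I$ consists of the sets of pairs whose $n$-th section is in $\Z$ for every $n$. It is tall, since it contains every set with at most one point in each block.

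Choose reals $\theta_{\delta}$, $\delta<\omega_{1}$, which together with $1$ are linearly independent over $\mathbb{Q}$. For $i<n$, put $(n,l,i)$ in $Y_{\delta}$ if the $(i+1)$-st binary digit of the fractional part of $l\theta_{\delta}$ is $1$. For $u\subseteq n$ let
\[
E_{\delta}(n,u)=\{l:(Y_{\delta})_{n,l}=u\}.
\]
Thus $l\in E_{\delta}(n,u)$ says that the fractional part of $l\theta_{\delta}$ lies in a given interval of length $2^{-n}$. By Weyl's theorem, for distinct $\delta_{1},\dots,\delta_{r}$ the sequence $(l\theta_{\delta_{1}},\dots,l\theta_{\delta_{r}})_{l}$ is equidistributed modulo $1$. So the complement of $\bigcup_{j\leq r}E_{\delta_{j}}(n,u)$ has density $(1-2^{-n})^{r}$. It follows that if $b$ has positive upper density, then $b\cap E_{\delta}(n,u)\in\Z$ for only finitely many $\delta$.

Let $X\in\J^{+}$. For each $N$ there are $n_{N}$ and $u_{N}\subseteq n_{N}$ with $|u_{N}|>N$ such that $b_{N}=\{l:X_{n_{N},l}=u_{N}\}\notin\Z$. All but countably many $\delta$ satisfy $b_{N}\cap E_{\delta}(n_{N},u_{N})\notin\Z$ for every $N$. For any such $\delta$ the set $Y_{\delta}$ guesses $X$. Now apply Lemma \ref{guess}.
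\end{proof}

So even Martin's axiom does not imply $\aaa(\J)=\mathfrak{c}$ for all Borel ideals. To see that there is no simpler example we use the following result.
\begin{theorem}[Debs, Saint Raymond; \cite{DSR}]\label{DSR}
Every $\mathbf{\Pi}^{0}_{4}$-ideal has rank $1$, that is, it is contained in an $F_{\sigma}$ set disjoint from its dual filter.
\end{theorem}
The forcing argument below goes back to Farkas and Zdomskyy \cite{FZ}.
\begin{theorem}\label{pi4}
If $\J$ is a $\mathbf{\Pi}^{0}_{4}$-ideal, then $\ppp\leq\cov^{+}_{h}(\J)$ and $\ppp\leq\aaa(\J)$.
\end{theorem}
\begin{proof}
Restrictions of $\J$ are again $\mathbf{\Pi}^{0}_{4}$, and $\ppp\leq\bbb$. So by Corollary \ref{old} it suffices to show that $\ppp\leq\cov^{+}(\J)$. By Theorem \ref{DSR}, $\J\subseteq\bigcup_{n}K_{n}$ for some compact sets $K_{n}$ disjoint from the dual filter. We may assume that they are closed under subsets.

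Consider the $\sigma$-centered poset of pairs $(u,Y)\in[\omega]^{<\omega}\times\J$, where $(u',Y')\leq(u,Y)$ if $u\subseteq u'\subseteq u\cup(\omega\setminus Y)$ and $Y\subseteq Y'$. Since $\omega\setminus Y\notin K_{n}$, some finite subset of $\omega\setminus Y$ is not in $K_{n}$. Hence the conditions with $u\notin K_{n}$ are dense. So are the conditions with $F\subseteq Y$, for each $F\in\J$.

Given $\F\subseteq\J$ of size less than $\ppp$, Bell's theorem \cite{Bell} yields a filter meeting these dense sets for all $n$ and all $F\in\F$. The union of its first coordinates lies in no $K_{n}$, so it is positive, and it is almost disjoint from every $F\in\F$.
\end{proof}

We close with two questions that our methods leave open. The proof of Theorem \ref{lower} uses that both $\J$ and $\J^{+}$ are analytic.
\begin{question}
Does $\min\{\bbb,\cov^{\sigma}_{h}(\J)\}\leq\aaa(\J)$ hold for all analytic ideals?
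\end{question}
The answer to the next question is positive in canonical models by Theorem \ref{exact}, and for $\ED_{fin}$ by Theorem \ref{frag}.
\begin{question}
Let $\J$ be Borel. Does $\cov^{\sigma}_{h}(\J)=\omega_{1}$ imply $\aaa(\J)=\omega_{1}$ in ZFC?
\end{question}

\end{document}
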